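# The negative spectrum of the Bethe–Hessian on both sides of the critical parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the negative outliers of the Bethe–Hessian $H(t)$ of a sparse degree-corrected block model for every fixed real $t$ with $|t|>1$. If $\rho$ is the branching rate, a positive signal eigenvalue $\mu$ produces an outlier exactly when $\rho/\mu<t<\mu$. Earlier bounded-degree counts required $|t|\ge\sqrt\rho$ and equal expected degrees. At $t=\pm\sqrt\rho$ we improve the counting margin from inverse logarithmic to $n^{-1/40}$, for arbitrary bounded kernels. For all other $t$, apart from finitely many transition points, no margin is needed. We deduce that the non-backtracking matrix has real eigenvalues near $\rho/\mu$, inside its bulk, as predicted by Dall'Amico, Couillet and Tremblay.

## 1. Introduction

For a graph with $n$ vertices, edge set $E$, adjacency matrix $A$ and degree matrix $D$, the Bethe–Hessian is
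$$H(t)=(t^2-1)I+D-tA.$$
We write $\lambda_1\le\dots\le\lambda_n$ for its eigenvalues. The Ihara–Bass formula relates it to the non-backtracking matrix $B$:
$$\det(tI-B)=(t^2-1)^{|E|-n}\det H(t).$$

### 1.1 The model

Fix a standard probability space $(\mathcal X,\pi)$ and a symmetric measurable kernel $P:\mathcal X^2\to[0,L]$, with $L\ge1$. For $n\ge L$, draw independent types $x_1,\dots,x_n$ from $\pi$. Form $G$ by joining each pair $u,v$ independently with probability $P(x_u,x_v)/n$. If $\mathcal X$ is finite, we also allow deterministic types with exactly $n\pi(x)$ vertices of type $x$. In that case $n$ runs through the multiples of a fixed integer.

Let $T\phi(x)=\int P(x,y)\phi(y)\,\pi(dy)$ act on $L^2(\pi)$. Let $\mu_i$ be its nonzero eigenvalues, with real orthonormal eigenfunctions $\phi_i$, which are bounded. We assume $\rho:=\|T\|>1$.

The model is **degree-corrected** if $x=(\sigma,\theta)$, where the label $\sigma$ has a law $p$ on a finite set, the weight $\theta$ is independent of $\sigma$ and lies in a compact subset of $(0,\infty)$, and
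$$P(x,x')=\theta\theta'\,\Omega_{\sigma\sigma'},\qquad \sum_{\sigma'}\Omega_{\sigma\sigma'}p_{\sigma'}=c\quad\text{for all }\sigma .$$
Then $\rho=c\,\mathbb E\theta^2$. The case $\theta\equiv1$ is the block model with common expected degree $d=\rho$.

### 1.2 Previous results

Saade, Krzakala and Zdeborová [SKZ] conjectured that the negative eigenvalues of $H(\pm\sqrt d)$ count the $r_\pm$ indices with $\pm\mu_i>\sqrt d$. For the block model with fixed common expected degree $d$, the following is known.

- Stephan and Zhu [SZ] proved, for $d\ge2$, that with high probability (whp) $H(\pm\sqrt d)$ has $r_\pm$ eigenvalues below $-\varepsilon$ and $H(\pm(\sqrt d+\varepsilon))$ has $r_\pm$ negative eigenvalues. Here $\varepsilon$ is a small constant or $(\log n)^{-\alpha}$ with $0<\alpha<1$.
- Dong and McKenzie [DM1] extended this to all $d>1$, with $\alpha<1/2$.
- Dong and McKenzie [DM2] then found the limits of the outliers of $H(\pm\sqrt d)$ and proved that their eigenvectors achieve weak recovery.

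The upper bounds on these counts come from the non-backtracking estimates of [BLM], through a continuity argument of [MRW]. This gives no bound when $|t|<\sqrt d$, because $t$ then lies inside the disk containing the bulk of $B$.

That range matters in practice. Dall'Amico, Couillet and Tremblay [DCT] base their algorithm for degree-corrected models on the prediction that $B$ has real eigenvalues near $\rho/\mu_i$. This was proved for degrees $\omega(\log n)$ by Coste and Zhu [CZ]; see [ZZ] for a regular block model. To my knowledge it was open for the bounded-degree model above.

### 1.3 New results

Put
$$t^*=\begin{cases}t,&t^2\ge\rho,\\ \rho/t,&t^2<\rho,\end{cases}\qquad \mathcal I=\{i:\mu_i/t^*>1\},\qquad r=|\mathcal I|.$$

**Theorem 1.** *Fix a real $t$ with $|t|>1$. Assume that the model is degree-corrected, or that $t^2\ge\rho$.*

**(a)** *There are deterministic $z_1\ge\dots\ge z_r>0$ such that $\lambda_j\to-z_j$ in probability for $j\le r$. Moreover, $\lambda_{r+1}\ge-n^{-1/40}$ whp.*

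**(b)** *If $t^2\ne\rho$ and $t^*$ is not an eigenvalue of $T$, then $\lambda_{r+1}\ge n^{-1/100}$ whp. In particular, $H(t)$ has exactly $r$ negative eigenvalues whp.*

**(c)** *Let $\Phi=(\phi_i(x_v)/\sqrt n)_{v\le n,\,i\in\mathcal I}$, and let $\Pi_z$ project onto the eigenvectors whose indices satisfy $z_j=z$. Then $\Phi^\top\Pi_z\Phi$ converges in probability to a deterministic matrix of rank $\#\{j:z_j=z\}$. Hence, for some constant $\gamma>0$, whp every unit outlier eigenvector $y$ satisfies $\|\Phi^\top y\|\ge\gamma$.*

*In the degree-corrected model, the distinct values $z$ correspond to the distinct values $\mu\in\{\mu_i:i\in\mathcal I\}$ through (4.8). The limit in (c) is then a positive multiple of the coordinate projection onto $\{i:\mu_i=\mu\}$.*

**Corollary 2.** *In the degree-corrected model, let $\mu$ be an eigenvalue of $T$ of multiplicity $k$, with $\sqrt\rho<|\mu|<\rho$. For every $\delta>0$, whp $B$ has at least $k$ real eigenvalues, counted with algebraic multiplicity, within $\delta$ of $\rho/\mu$.*

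The advances over [SZ, DM1, DM2] are:

1. the whole range $1<|t|<\sqrt\rho$, together with Corollary 2, even for $\theta\equiv1$;
2. the polynomial margin at $t=\pm\sqrt d$;
3. the removal of the equal-degree hypothesis from the count, the outlier limits and the overlaps.

For $\theta\equiv1$ and $t=\pm\sqrt d$, the outlier limits and nonvanishing overlaps recover results of [DM2].

Throughout, $t$ is fixed. We do not treat parameters $t_n\to\sqrt\rho$, and we do not claim that $B$ has no further real eigenvalues. Numerical evidence reported in [DM1] suggests that some margin is necessary at $t^2=\rho$. Our exponents are not optimized.

### 1.4 Method and credit

We use no spectral estimate for $B$. Instead we compare $G$ with its universal cover, using the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [CGTV]. Degrees are unbounded, but the spectrum of $H$ has a Gaussian *lower* tail, and this suffices.

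Bowen [Bo] applies the polynomial method to a regular block model. Like him, we read the expected number of outliers from a cycle expansion, split into a determinant and a convergent remainder. Our determinant is that of an integral operator built from the tree Green's function, which is also central in [DM2].

Linearizing the tree recursion by an integral transform goes back to Abou-Chacra, Anderson and Thouless. The transition at $t^2=\rho$ is Lyons's transition for biased random walks on trees. The trace formula (5.4) is of Ruelle–Mayer type. The comparison in Lemma 5 was suggested by the Sturm arguments in Kwong's work on ground states.

Constants $C$ depend only on the model and $t$. We write $a=t^2-1>0$ and $H=H(t)$.

## 2. The universal cover

For any orientation of the edges of a graph,
$$\langle y,Hy\rangle=\sum_{u\to v}(ty_u-y_v)^2+a\sum_u(1-\operatorname{outdeg}u)\,y_u^2. \tag{2.1}$$
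Trees and unicyclic graphs have orientations with all outdegrees at most one. So $H\succeq0$ on them.

For a finite graph $G$, let $\mathsf N_G=\sum_j\delta_{\lambda_j}$. For each vertex $v$, take the spectral measure, at a lift of $v$, of the Bethe–Hessian of the universal cover of the component of $v$. Let $\tilde{\mathsf N}_G$ be the sum of these measures. It has mass $n$ and is supported on $[0,\infty)$. Put
$$\xi_G=\mathsf N_G-\tilde{\mathsf N}_G .$$
Thus $\xi_G=\mathsf N_G$ on $(-\infty,0)$. We write $\xi_G(f)=\int f\,d\xi_G$.

**Words.** An entry of $H^k$ is a sum over words of $k$ steps. At each step one stays (weight $a$), names a neighbour and stays (weight $1$), or names a neighbour and moves to it (weight $-t$). The *support* of a word is the connected subgraph formed by its starting vertex and the named edges.

Words lift uniquely to the cover. Hence $\tilde{\mathsf N}_G(\lambda^k)$ sums the closed words whose walk is contractible, and $\xi_G(\lambda^k)$ sums the other closed words. The support of each of the latter contains a cycle.

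For a fixed graph with $v$ vertices and $e$ edges, the expected number of injective homomorphisms into $G$ is
$$n^{v-e}g(1/n),\qquad 0\le g(1/n)\le L^e,\qquad g(0)=\int\prod_{\text{edges }ij}P(x_i,x_j)\,d\pi^{\otimes v}, \tag{2.2}$$
where $g$ is a polynomial of degree at most $v-1$. For independent types, $g(u)=g(0)\prod_{i<v}(1-iu)$. For deterministic types, one sums the analogous falling factorials over type assignments.

Up to relabelling vertices, there are at most $3^k\operatorname{Bell}(k+1)$ words of length $k$. We call these *shapes*. The numbers $M_k=C^k\operatorname{Bell}(k+1)$ satisfy
$$\sum_k M_k\tau^k/k!<\infty\qquad\text{for all }\tau>0. \tag{2.3}$$

**Lemma 3.** *Let $\mathsf m_n=n^{-1}\mathbb E(\mathsf N_G+\tilde{\mathsf N}_G)$. Then $\sup_n\int e^{\tau|\lambda|}d\mathsf m_n<\infty$ for every $\tau$, and $\mathsf m_n((-\infty,-y])\le Ce^{-y^2/C}$ for $y>0$.*

*Proof.* Supports are connected, so (2.2) bounds the $k$-th moment of $\mathsf m_n$ by $2M_k$. Integrating $\cosh(\tau\lambda)$ gives the first claim.

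By Hall's theorem, $G$ has an orientation with outdegrees at most $k$ unless some set of $m$ vertices spans more than $km$ edges. This forces $m>2k$. For $k$ larger than a constant, the probability of such a set is at most
$$\sum_{2k<m\le n}\Big[\frac{en}{m}\Big(\frac{eLm}{2kn}\Big)^k\Big]^m\le\sum_{m>2k}e^{-km}\le e^{-2k^2}.$$
Off this event, (2.1) gives $H\succeq-a(k-1)I$. ∎

## 3. The polynomial method with unbounded degrees

For smooth real $f$, define
$$[f]=\max_{0\le j\le36}\ \sup_{\lambda\in\mathbb R}\,(1+|\lambda|)^{j/2}|f^{(j)}(\lambda)|.$$

**Proposition 4.** *If $[f]<\infty$, then $\xi(f):=\lim_n\mathbb E\xi_G(f)$ exists, and*
$$|\mathbb E\xi_G(f)-\xi(f)|\le C[f]/n,\qquad \|\xi_G(f)\|_{L^2}\le C[f].$$

*Proof.* Put $\|f\|_*=\sup_n\|f\|_{L^2(\mathsf m_n)}$. By Cauchy–Schwarz,
$$\|\xi_G(f)\|_{L^2}\le2n\|f\|_*. \tag{3.1}$$

*Step 1: polynomials.* Let $p$ have degree at most $q$, where $q\ge1$. In the union of the supports of one or two non-contractible words, every component contains a cycle. So $v\le e\le2q$. By (2.2), for $j=1,2$,
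$$n^{-j}\,\mathbb E[\xi_G(p)^j]=\Psi_j(1/n),$$
where $\Psi_j$ is a polynomial of degree at most $3q$ that vanishes to order at least $j$ at $0$. By (3.1), $|\Psi_j(1/n)|\le(2\|p\|_*)^j$ for all allowed $n$.

On $[0,1/N]$, Markov's polynomial inequality gives $\|\Psi'\|_\infty\le18Nq^2\|\Psi\|_\infty$ whenever $\deg\Psi\le3q$. Every point of this interval is within $C/N^2$ of an allowed point $1/n$ in it. Taking $N$ to be a large constant times $q^2$ therefore gives $\|\Psi_j\|_\infty\le2(2\|p\|_*)^j$. Consequently
$$\|\Psi_j'\|_\infty\le Cq^4\|p\|_*^j,\qquad \|\Psi_j''\|_\infty\le Cq^8\|p\|_*^j .$$
Set $\xi(p)=\Psi_1'(0)$. For $n\ge N$, Taylor's theorem gives
$$|\mathbb E\xi_G(p)-\xi(p)|\le Cq^8\|p\|_*/n,\qquad \|\xi_G(p)\|_{L^2}\le Cq^4\|p\|_*. \tag{3.2}$$
For $n<N$, the same bounds follow from (3.1) and $|\xi(p)|\le Cq^4\|p\|_*$.

*Step 2: approximation.* Parametrize the interval $[-\sqrt q,q]$ by
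$$\lambda(\vartheta)=-\sqrt q+(q+\sqrt q)\sin^2(\vartheta/2).$$
Then $|\lambda'|\le Cq^{3/4}(1+|\lambda|)^{1/2}$, and $|\lambda^{(j)}|\le q\le q^{3j/4}$ for $j\ge2$. By the chain rule, the 36th derivative of $f(\lambda(\vartheta))$ is bounded by $Cq^{27}[f]$.

Jackson's theorem approximates an even $2\pi$-periodic function $h$ within $Cq^{-36}\|h^{(36)}\|_\infty$ by a cosine polynomial of degree $q$. So there is a polynomial $p_q$ of degree at most $q$ with $|f-p_q|\le C[f]q^{-9}$ on $[-\sqrt q,q]$.

Outside this interval, the extremal growth property of Chebyshev polynomials gives
$$|p_q(\lambda)|\le C[f]\exp\big(2\sqrt{q|\lambda|}\big).$$
The exponent is at most $2\lambda$ for $\lambda>q$, and at most $2|\lambda|^{3/2}$ for $\lambda<-\sqrt q$. By Lemma 3, these regions contribute at most $C[f]^2e^{-\sqrt q}$ to $\int(f-p_q)^2d\mathsf m_n$. Hence $\|f-p_q\|_*\le C[f]q^{-9}$.

*Step 3: summation.* Write $f=p_1+\sum_{j\ge0}(p_{2^{j+1}}-p_{2^j})$. By (3.1), $\xi_G$ may be applied term by term. Summing (3.2) proves the proposition. ∎

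## 4. A transfer operator

### 4.1 The tree recursion

Let $\mathbb H=\{\operatorname{Re}z>0\}$ and $b(S)=S/(t^2+S)$. On a finite rooted tree, define for $z\in\mathbb H$
$$S_v(z)=z+\sum_{w\text{ child of }v}b(S_w(z)). \tag{4.1}$$
In Gaussian elimination of $H+z$ starting from the leaves, the pivot is $t^2+S_v$ at a non-root vertex $v$, and $a+S_o$ at the root $o$.

On $\mathbb H$ we have $|b(S)|\le1$ and $\operatorname{Re}b(S)\ge b(\operatorname{Re}S)$, and $b$ preserves the sign of the imaginary part. By induction,
$$|S_v-z|\le\deg v,\qquad \operatorname{Re}S_v(z)\ge S_v(\operatorname{Re}z)\ge\operatorname{Re}z,\qquad|\operatorname{Im}S_v|\ge|\operatorname{Im}z|. \tag{4.2}$$
For real $z$, $S_v(z)-z$ is nondecreasing both in $z$ and in the tree. By Vitali's theorem, $S_v$ extends to locally finite trees as the limit along increasing subtrees, and all these properties persist. Put $S_v(0)=\lim_{z\downarrow0}S_v(z)$.

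Let $\mathcal T_x$ be the branching tree with root type $x$ in which the children of a vertex of type $y$ form a Poisson process of intensity $P(y,\cdot)\,d\pi$. With $S(z)$ its root value, put
$$F_z(x,s)=\mathbb E_x\,e^{-sS(z)},\qquad s>0.$$
Then $|F_z|\le e^{-s\operatorname{Re}z}$, and $z\mapsto F_z$ is holomorphic from $\mathbb H$ to $L^\infty$. For real $z>0$ we have $F_z>0$ and $\partial_zF_z<0$ pointwise. Moreover,
$$t^2\ge\rho\quad\Longrightarrow\quad F_0=1\ \text{ a.e.} \tag{4.3}$$
Indeed, $u(x)=\mathbb E_xS(0)$ and $w(x)=\mathbb E_xb(S(0))$ satisfy $u=Tw$ and $w\le u/t^2$, with strict inequality wherever $u>0$. If $u\ne0$, then $\|u\|<\rho t^{-2}\|u\|$, a contradiction.

### 4.2 The operators

Let $\Gamma_j$ be a gamma variable of shape $j$ and scale one, with $\Gamma_0=0$. For $m=0,1,2$, define Markov operators by
$$K_m\varphi(s)=\mathbb E\,\varphi\big(t^{-2}\Gamma_{m+\operatorname{Poi}(s)}\big).$$
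Write $e_S(s)=e^{-Ss}$. The gamma and Poisson Laplace transforms give
$$t^{-m}K_me_S=\Big(\frac t{t^2+S}\Big)^me_{b(S)}. \tag{4.4}$$
We also have
$$(K_0\varphi)'=K_1\varphi-K_0\varphi=t^{-2}K_1\varphi',\qquad K_0(s\varphi)=t^{-2}sK_2\varphi. \tag{4.5}$$
The first identities hold when $\varphi$ and $\varphi'$ are bounded: differentiate the Poisson weights and integrate by parts. The last holds for bounded $\varphi$, by size-biasing the gamma and Poisson variables.

For $m=1,2$, the transition density of $K_m$ is
$$k_m(s,u)=t^2e^{-s-t^2u}\sum_{j\ge0}\frac{s^j(t^2u)^{j+m-1}}{j!\,(j+m-1)!}>0.$$
It is reversible for $\nu_m(ds)=s^{m-1}e^{-as}ds$. Also, $K_m$ maps $s^j$ to $t^{-2j}s^j$ plus lower powers. So on $L^2(\nu_m)$ it is diagonal in the Laguerre basis, with eigenvalues $t^{-2j}$, $j\ge0$.

On $L^2(\pi\otimes\nu_m)$, with functions acting by multiplication, set
$$\mathcal K_m=t^{-m}\,T\otimes K_m,\qquad \mathcal A_m(z)=F_z^{1/2}\mathcal K_mF_z^{1/2}\quad(z\ge0).$$
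These are self-adjoint Hilbert–Schmidt operators, and $\mathcal A_m(z)$ has the same nonzero eigenvalues as $\mathcal K_mF_z$. By dominated convergence, $\mathcal A_m(z)$ and $\mathcal K_mF_z$ are continuous on $[0,\infty)$ in Hilbert–Schmidt norm and vanish as $z\to\infty$.

For $z<z'$ we have $\mathcal A_m(z')=J\mathcal A_m(z)J$ with $0<J=(F_{z'}/F_z)^{1/2}<1$. By min–max, *each positive eigenvalue of $\mathcal A_m(z)$ is strictly decreasing in $z$.*

### 4.3 The degree-corrected model

Here the weighted tree does not depend on the labels. Averaging over a root type with law $\pi$, define
$$V_z(s)=c\,\mathbb E\big[\theta(1-e^{-sb(S(z))})\big],\qquad W_z(s)=c\,\mathbb E[\theta^2F_z].$$
The Poisson Laplace functional gives $F_z=e^{-zs-\theta V_z(s)}$. By (4.4),
$$V_z=K_0\big(c\,\mathbb E[\theta(1-F_z)]\big)=K_0(W_zV_z+Q_z), \tag{4.6}$$
where
$$Q_z=c\,\mathbb E\big[\theta\big(1-e^{-zs}(1+\theta V_z)e^{-\theta V_z}\big)\big]\ge0.$$
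Each $\phi_i$ is $\theta$ times a function of $\sigma$, so $\int\phi_i\phi_jF_z\,d\pi=\delta_{ij}W_z/\rho$. On $\bigoplus_i\phi_i\otimes L^2(\nu_m)$, which contains the range of $\mathcal K_m$, we therefore have
$$\mathcal K_mF_z=\bigoplus_i\frac{\mu_i}{\rho t^m}K_mW_z. \tag{4.7}$$

The next lemma is the key to the range $t^2<\rho$.

**Lemma 5.** *For $z\ge0$, the top eigenvalue $\zeta(z)$ of $K_1W_z$ is simple and has a positive eigenfunction. All other eigenvalues lie in $[0,1]$, and $\zeta(0)=\min(\rho,t^2)$. If $t^2<\rho$, then $\|\mathcal A_2(z)\|<1$ for every $z\ge0$.*

*Proof.* The operator $W_z^{1/2}K_mW_z^{1/2}$ is compact and positive semidefinite, with a strictly positive kernel. So its top eigenvalue is simple, with a positive eigenfunction. Since $W_z\le W_0$, it suffices to bound the other eigenvalues at $z=0$.

If $t^2\ge\rho$, then $W_0=\rho$ and the eigenvalues are $\rho t^{-2j}$, as required. Assume from now on that $t^2<\rho$.

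*The bound on $\mathcal A_2$.* Suppose $V_z\not\equiv0$, which holds for $z>0$. Then $v=V_z/s$ and $Q_z/s$ are bounded and strictly positive. By (4.5) and (4.6),
$$v=t^{-2}K_2(W_zv+Q_z/s).$$
By (4.7), $\alpha=\|\mathcal A_2(z)\|$ is the top eigenvalue of $t^{-2}K_2W_z$. Let $\psi>0$ be its eigenfunction. Then
$$\langle W_z\psi,v\rangle=\alpha\langle\psi,W_zv+Q_z/s\rangle>\alpha\langle W_z\psi,v\rangle,$$
so $\alpha<1$. If $V_0\equiv0$, then $\|\mathcal A_2(0)\|=\rho/t^2>1$, contradicting continuity. Hence $V_0\not\equiv0$, and the bound holds at $z=0$ too.

*The top eigenvalue.* Drop the subscript $0$. The function $V$ is increasing, and $V'$ is bounded, positive and decreasing. The function $Q$ is nonnegative and nondecreasing, and $(WV+Q)'=WV'$. So (4.5) and (4.6) give
$$K_1(WV')=t^2V',\qquad K_1(WV+Q)=V+V'.$$
Since $V'>0$, the first identity shows that $\zeta(0)=t^2$.

*The second eigenvalue.* Consider the Markov operator
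$$\mathsf M\psi=\frac{K_1(WV'\psi)}{t^2V'}$$
on $L^2(W(V')^2d\nu_1)$. It is unitarily equivalent to $t^{-2}W^{1/2}K_1W^{1/2}$. Let $\alpha_2>0$ be its second eigenvalue.

A power series in $su$ with nonnegative coefficients is totally positive of order two, by Cauchy–Binet. So the kernel of $\mathsf M$ has monotone likelihood ratio, and $\mathsf M$ preserves nondecreasing functions.

Centred indicators of half-lines $(u,\infty)$ span a dense subspace of $1^\perp$. One of them therefore has a nonzero projection $\psi$ on the $\alpha_2$-eigenspace. Applying $\alpha_2^{-j}\mathsf M^j$ to that centred indicator and letting $j\to\infty$ shows that $\psi$ is nondecreasing.

The function $h=V/V'$ is square integrable and strictly increasing. By the second identity above,
$$h-t^2\mathsf Mh=\frac{K_1Q}{V'}-1.$$
The right side is nondecreasing, because $K_1Q$ and $1/V'$ are nonnegative and nondecreasing. Since $\psi$ is nondecreasing, nonzero and centred, Chebyshev's association inequality gives
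$$\langle h,\psi\rangle>0,\qquad(1-t^2\alpha_2)\langle h,\psi\rangle=\langle h-t^2\mathsf Mh,\psi\rangle\ge0.$$
Thus $t^2\alpha_2$, the second eigenvalue of $K_1W$, is at most $1$. ∎

### 4.4 The outlier locations

We return to the hypotheses of Theorem 1. Let $\mathcal N_z=\ker(I-\mathcal K_1F_z)$.

**Proposition 6.**

1. *$\|\mathcal A_2(z)\|<1$ for $z>0$, and also for $z=0$ if $t^2\ne\rho$.*
2. *$\sum_{z>0}\dim\mathcal N_z=r$. If $t^*$ is not an eigenvalue of $T$, then $\mathcal N_0=\{0\}$.*
3. *For $z>0$, the map $\varphi\mapsto(\langle\phi_i\otimes1,F_z\varphi\rangle)_{i\in\mathcal I}$ is injective on $\mathcal N_z$.*

*Proof.* (1) If $t^2\ge\rho$, then $\|\mathcal K_2\|=\rho/t^2\le1$. For $z>0$ the inequality becomes strict, because $F_z<1$ and a compact operator attains its norm. The case $t^2<\rho$ is in Lemma 5.

(2) By (4.3), or by (4.7) and Lemma 5, the eigenvalues of $\mathcal A_1(0)$ are the numbers $\mu_i/t^*$ together with numbers of modulus at most $1/|t|$. So exactly $r$ of them exceed $1$. By strict monotonicity, each of these crosses $1$ exactly once as $z$ increases.

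(3) Suppose $t^2\ge\rho$, and let $\psi=F_z\varphi$ with $0\ne\varphi\in\mathcal N_z$. Then
$$\langle\psi,\mathcal K_1\psi\rangle=\langle F_z\varphi,\varphi\rangle>\|\psi\|^2.$$
So $\psi$ is not orthogonal to all eigenfunctions of $\mathcal K_1$ with eigenvalue above $1$. These are the $\phi_i\otimes1$ with $i\in\mathcal I$.

In the degree-corrected model, let $\varphi_z>0$ be the top eigenfunction of $K_1W_z$. Since $|\rho t/\mu_i|>1$, Lemma 5 and (4.7) show that $\mathcal N_z$ is spanned by the $\phi_i\otimes\varphi_z$ for which
$$\zeta(z)=\rho t/\mu_i. \tag{4.8}$$
These indices lie in $\mathcal I$, because $\zeta(z)<\zeta(0)$. Finally, $\langle\phi_j\otimes1,F_z(\phi_i\otimes\varphi_z)\rangle$ is a positive constant times $\delta_{ij}$. ∎

**Define $z_1\ge\dots\ge z_r$** by listing each $z>0$ exactly $\dim\mathcal N_z$ times.

We use the regularized determinant $\det_3$; see [Si, Ch. 9]. On Hilbert–Schmidt operators, $X\mapsto\det_3(I-X)$ is holomorphic and bounded on bounded sets. It vanishes exactly when $I-X$ is singular. For $\|X\|<1$ it equals $\exp(-\sum_{\ell\ge3}\operatorname{tr}X^\ell/\ell)$.

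Fix $z_*>0$ with $k=\dim\mathcal N_{z_*}>0$. Choose a real basis $\varphi_1,\dots,\varphi_k$ of $\mathcal N_{z_*}$ that is orthonormal for the positive form $\langle\varphi,(-\partial_zF_{z_*})\psi\rangle$. The kernel of the adjoint of $I-\mathcal K_1F_{z_*}$ is $F_{z_*}\mathcal N_{z_*}$, and
$$\big\langle F_{z_*}\varphi_i,\ \partial_z(I-\mathcal K_1F_z)|_{z_*}\varphi_j\big\rangle=\delta_{ij}.$$
The Schur complement of $I-\mathcal K_1F_z$ between these two kernels is therefore $(z-z_*)I_k+O(|z-z_*|^2)$. Hence $\det_3(I-\mathcal K_1F_z)$ vanishes to order exactly $k$ at $z_*$, and
$$(I-\mathcal K_1F_z)^{-1}=\frac{1}{z-z_*}\sum_{j\le k}\varphi_j\langle F_{z_*}\varphi_j,\cdot\rangle+O(1). \tag{4.9}$$

## 5. The expected number of outliers

### 5.1 One cycle

Let $U$ be a cycle $1,\dots,\ell$ with a locally finite rooted tree attached at each vertex. Let $S_1,\dots,S_\ell$ be the root values of these trees. Unrolling the cycle into a ray and applying (4.1) gives $\ell$-periodic numbers with $\beta_i=b(S_i+\beta_{i+1})$. Put
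$$\alpha_i=t^2+S_i+\beta_{i+1},\qquad\kappa_U(z)=\prod_{i=1}^\ell\frac t{\alpha_i}.$$
By (4.2),
$$|\kappa_U(z)|\le|\kappa_U(\operatorname{Re}z)|\le|t|^{-\ell},\qquad|\kappa_U(z)|\le(|t|/|z|)^\ell. \tag{5.1}$$
Also, $|\kappa_U|$ is nonincreasing on $[0,\infty)$.

We claim that for finite $U$ and $z\in\mathbb H$,
$$\int_0^\infty e^{-\tau z}\,\xi_U(e^{-\tau\lambda})\,\frac{d\tau}\tau=-2\log(1-\kappa_U(z)). \tag{5.2}$$
Both sides are holomorphic, so take $z>0$. Let $H_\vartheta$ be $H$ with phases $e^{\pm i\vartheta}$ on one cycle edge. It is positive semidefinite, as in (2.1). Averaging over $\vartheta$ removes the words with nonzero winding number. So $\tilde{\mathsf N}_U$ is the average of the counting measures of the $H_\vartheta$.

Eliminate the trees from $H_\vartheta+z$. What remains is a periodic Jacobi matrix with determinant
$$\operatorname{tr}\prod_{i=1}^{\ell}\begin{pmatrix}t^2+1+S_i&-t^2\\1&0\end{pmatrix}-2t^\ell\cos\vartheta .$$
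The $i$-th matrix has determinant $t^2$ and sends $(\alpha_{i+1},1)^\top$ to $\alpha_{i+1}(\alpha_i,1)^\top$. The displayed expression therefore equals $(\prod_i\alpha_i)\,|1-\kappa_Ue^{i\vartheta}|^2$. Since $\log|1-\kappa_Ue^{i\vartheta}|$ has mean zero,
$$\xi_U(\log(\lambda+z))=2\log(1-\kappa_U(z)).$$
Frullani's integral now gives (5.2).

### 5.2 Summing over cycles

Define a measure $\Lambda$ on such graphs $U$ as follows. For each $\ell\ge3$, give the cycle types the measure
$$\frac1{2\ell}\prod_{i=1}^\ell P(x_i,x_{i+1})\,\pi(dx_i),\qquad x_{\ell+1}=x_1,$$
and attach independent trees $\mathcal T_{x_i}$. The part $\Lambda_\ell$ with cycle length $\ell$ has mass at most $L^\ell$. Put $z_0=2L|t|$.

**Lemma 7.** *For $\tau\ge0$, the limit $\mathcal E(\tau)=\lim_n\mathbb E\xi_G(e^{-\tau\lambda})$ exists, and $|\mathcal E(\tau)|\le C\tau e^{z_0\tau}$. For large $\operatorname{Re}z$,*
$$\int_0^\infty e^{-\tau z}\mathcal E(\tau)\,d\tau=\frac{\mathcal D'(z)}{\mathcal D(z)},\qquad\mathcal D(z)=e^{\mathcal R(z)}\det\nolimits_3(I-\mathcal K_1F_z),$$
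*where $\mathcal R$ is holomorphic on $\mathbb H$. Under the hypotheses of Theorem 1(b), $\mathcal D$ is bounded on $\mathbb H$ and has a nonzero limit as $z\downarrow0$.*

*Proof.* By (2.2), only shapes with unicyclic support survive in $\lim_n\mathbb E\xi_G(\lambda^k)$. Each is counted with the factor $g(0)$. By the Mecke formula for Poisson processes, $g(0)$ is also the $\Lambda$-integral of the number of occurrences of that shape in $U$. Here the $2\ell$ embeddings of the cycle cancel the factor $1/(2\ell)$.

Let $U_R$ be $U$ with its trees cut at depth $R$. By (2.3) and dominated convergence, $\mathcal E(\tau)$ exists and
$$\mathcal E(\tau)=\lim_{R\to\infty}\int\xi_{U_R}(e^{-\tau\lambda})\,d\Lambda.$$
Inverting (5.2) on the line $\operatorname{Re}z=z_0$ and using (5.1) gives
$$|\xi_{U_R}(e^{-\tau\lambda})|\le C\tau e^{z_0\tau}(2L)^{-\ell}.$$
This proves the bound on $\mathcal E$. By dominated convergence again, for $\operatorname{Re}z>z_0$,
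$$\int_0^\infty e^{-\tau z}\mathcal E(\tau)\frac{d\tau}\tau=-\int2\log(1-\kappa_U(z))\,d\Lambda. \tag{5.3}$$

Next we show that for real $z\ge0$, $m=1,2$ and $\ell\ge3$,
$$\frac1\ell\operatorname{tr}(\mathcal K_mF_z)^\ell=2\int\frac{\kappa_U^m}{1-\kappa_U^2}\,d\Lambda_\ell. \tag{5.4}$$
Consider the trace class operator $\prod_{i=1}^\ell(t^{-m}K_me_{S_i})$, where the $e_{S_i}$ act by multiplication. By (4.4), it maps $e_\beta$ to $w(\beta)^me_{\gamma(\beta)}$ for analytic functions $w,\gamma$. Since $b'(S)=t^2/(t^2+S)^2$, they satisfy
$$\gamma(\beta_1)=\beta_1,\qquad w(\beta_1)=\kappa_U,\qquad\gamma'(\beta_1)=\kappa_U^2.$$
Differentiating in $\beta$ at $\beta_1$ shows that the operator is triangular on the sequence $s^je_{\beta_1}$, $j\ge0$, with diagonal entries $\kappa_U^{m+2j}$. This sequence has dense span in $L^2(\nu_m)$. After Gram–Schmidt, we find that the trace is $\kappa_U^m/(1-\kappa_U^2)$. Averaging over the independent trees and integrating over the types gives (5.4).

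Now define
$$\mathcal R(z)=2\int\Big[\log(1-\kappa_U)+\frac{\kappa_U}{1-\kappa_U^2}\Big]d\Lambda.$$
For $\operatorname{Re}z\ge\delta\ge0$, the integrand is bounded in modulus by $C\kappa_U(\delta)^2$. By (5.4),
$$\int\kappa_U(\delta)^2\,d\Lambda\le\sum_{\ell\ge3}\operatorname{tr}\mathcal A_2(\delta)^\ell/\ell.$$
By Proposition 6(1), this is finite for $\delta>0$, and also for $\delta=0$ if $t^2\ne\rho$. So $\mathcal R$ is holomorphic on $\mathbb H$. If $t^2\neq\rho$, it is bounded and has a limit as $z\downarrow0$.

By (5.4) with $m=1$, the right side of (5.3) equals $-\log\mathcal D(z)$ for large real $z$. Differentiation and analytic continuation give the formula. The last assertion follows from the properties of $\det_3$ and Proposition 6(2). ∎

### 5.3 The count

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-\tfrac12]$ and to $0$ on $[-\tfrac14,\infty)$. For $0<\eta\le1$ and $\tau\ge0$, put
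$$\chi_\eta(\lambda)=\chi(\lambda/\eta),\qquad g_{\eta,\tau}(\lambda)=(1-\chi_\eta(\lambda))e^{-\tau\lambda}.$$
Then
$$[\chi_\eta]\le C\eta^{-36},\qquad[g_{\eta,\tau}]\le C\eta^{-36}(1+\tau)^{36}e^{\tau\eta/2}. \tag{5.5}$$

**Lemma 8.** *For all sufficiently small $\eta$ and all $\tau\ge0$,*
$$\xi(\chi_\eta)=r,\qquad\xi(g_{\eta,\tau})=\mathcal E(\tau)-\sum_{j\le r}e^{\tau z_j}.$$

*Proof.* The measures $\chi_\eta\,\mathbb E\xi_G=\chi_\eta\,\mathbb E\mathsf N_G$ are positive and live on the negative half-line. For every $\tau\ge0$, their integrals of $e^{-\tau\lambda}$ converge to $\mathcal E(\tau)-\xi(g_{\eta,\tau})$, which is $O_\eta(e^{C\tau})$. They therefore converge weakly to a compactly supported measure $\omega_\eta$ with
$$\omega_\eta(e^{-\tau\lambda})=\mathcal E(\tau)-\xi(g_{\eta,\tau}).$$
Take Laplace transforms in $\tau$. By Lemma 7, Proposition 4 and (5.5),
$$\int\frac{\omega_\eta(d\lambda)}{\lambda+z}-\frac{\mathcal D'(z)}{\mathcal D(z)}$$
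extends holomorphically to $\operatorname{Re}z>\eta/2$.

The positive zeros of $\mathcal D$, with multiplicity, are $z_1,\dots,z_r$. By Stieltjes inversion, $\omega_\eta=\sum_j\delta_{-z_j}$ on $(-\infty,-\eta/2)$. Since $\omega_\eta=\chi_\eta\,\omega_{\eta/4}$, this equality holds on all of $\mathbb R$. Both claims follow. ∎

Proposition 4 is uniform in $f$, so we may apply it to $\chi_\eta$ with $\eta=n^{-1/40}$. This gives
$$\mathbb E\,\#\{j:\lambda_j<-n^{-1/40}\}\le r+Cn^{-1/10}. \tag{5.6}$$

## 6. Proof of Theorem 1(a) and (c)

Let $\phi$ be a bounded real function on $\mathcal X$. Let $\varsigma_n$ be the spectral measure of $H$ at the vector $(\phi(x_v)/\sqrt n)_v$.

Expand its moments in words, using (2.2) with the factors $\phi$ inserted. The expected $k$-th moment converges to the contribution of shapes supported on trees, which is at most $\|\phi\|_\infty^2M_k$ in modulus. The variance is $O(1/n)$: two words sharing a vertex have connected joint support, and the contribution of vertex-disjoint pairs factorizes up to $O(1/n)$.

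By (2.3) and the method of moments, $\varsigma_n$ converges weakly in probability to a deterministic measure $\varsigma$, and
$$\varsigma(e^{-\tau\lambda})=\lim_{R\to\infty}\mathbb E\sum_v\phi(x_o)\,e^{-\tau H_R}(o,v)\,\phi(x_v). \tag{6.1}$$
Here $H_R$ is the Bethe–Hessian of the branching tree cut at depth $R$, with root type drawn from $\pi$.

For a path $o=v_0,\dots,v_k=v$, Gaussian elimination gives
$$(H_R+z)^{-1}(o,v)=\frac1{a+S_o}\prod_{i=1}^k\frac t{t^2+S_{v_i}}. \tag{6.2}$$
This has modulus at most $|t|^k|z|^{-k-1}$. For $k\ge1$, Laplace inversion yields $|e^{-\tau H_R}(o,v)|\le Ce^{z_0\tau}(2L)^{-k}$. For $k=0$ the same bound follows from $H_R\succeq0$. Generation $k$ has mean size at most $L^k$. So for large real $z$ we may take Laplace transforms in (6.1) and let $R\to\infty$ term by term.

Let $S_i^\circ$ be the root value of the subtree at $v_i$, with the branch through $v_{i+1}$ removed when $i<k$. By (4.4), the right side of (6.2) equals
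$$\int e_{S_0^\circ}\,(t^{-1}K_1e_{S_1^\circ})\cdots(t^{-1}K_1e_{S_k^\circ})\,1\ d\nu_1 .$$
By the Mecke formula, the expected sum over paths is an integral over their types, with weight $\prod_i P(x_{v_{i-1}},x_{v_i})$ and with independent side trees $\mathcal T_{x_{v_i}}$. Hence
$$\int\frac{\varsigma(d\lambda)}{\lambda+z}=\sum_{k\ge0}\big\langle\phi\otimes1,F_z(\mathcal K_1F_z)^k(\phi\otimes1)\big\rangle=\big\langle\phi\otimes1,F_z(I-\mathcal K_1F_z)^{-1}(\phi\otimes1)\big\rangle .$$
The right side is meromorphic on $\mathbb H$, by the analytic Fredholm theorem. By Stieltjes inversion and (4.9), the restriction of $\varsigma$ to $(-\infty,0)$ is carried by $\{-z_1,\dots,-z_r\}$, and
$$\varsigma(\{-z_*\})=\sum_{j}\langle\phi\otimes1,F_{z_*}\varphi_j\rangle^2 .$$

For small $\delta>0$, let $\Pi$ be the spectral projection of $H$ for $(-z_*-\delta,-z_*+\delta)$. By polarization, in probability,
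$$\Phi^\top\Pi\,\Phi\longrightarrow\sum_jw_jw_j^\top,\qquad w_j=\big(\langle\phi_i\otimes1,F_{z_*}\varphi_j\rangle\big)_{i\in\mathcal I}. \tag{6.3}$$
By Proposition 6(3), the limit has rank $\dim\mathcal N_{z_*}$. So whp the interval contains at least that many eigenvalues.

These intervals account for at least $r$ eigenvalues in total. By (5.6), whp there are exactly $r$ eigenvalues below $-n^{-1/40}$. Since $\delta$ is arbitrary, (a) follows.

It also follows that $\Pi=\Pi_{z_*}$ whp, so (6.3) is the convergence in (c). The bound on $\|\Phi^\top y\|$ holds because $\Pi\Phi\Phi^\top\Pi$ and $\Phi^\top\Pi\Phi$ have the same nonzero eigenvalues, and the limit has the same rank as $\Pi$.

In the degree-corrected model, the basis $(\varphi_j)$ can be taken to be a common multiple of the functions $\phi_i\otimes\varphi_{z_*}$, with $i$ satisfying (4.8). This gives the stated form of the limit. ∎

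## 7. Removing the margin

### 7.1 A spectral gap on the universal cover

**Lemma 9.** *If $t^2\ne\rho$, then with probability at least $1-n^{-1+o(1)}$ the measure $\tilde{\mathsf N}_G$ is supported on $[\exp(-C(\log\log n)^2),\infty)$.*

*Proof.* For vertices $u,v$, possibly equal, let $Z_k(u,v)$ count the non-backtracking walks of length $k$ from $v$ whose first step is not to $u$. Let $Y_k(u,v)$ count the vertices at distance exactly $k$ from $v$ in $G-uv$. Clearly $Y_k\le Z_k$. Fix $1<\rho_-<\rho<\rho_+$ with $t^2\notin[\rho_-,\rho_+]$.

*Step 1: growth of balls.* Let $k_n=O(\log\log n)$. With probability at least $1-n^{-1+o(1)}$, the following hold for all $u,v$ and all $j\le k\le k_n$.

- (G1) Every ball of radius $k_n$ contains at most one cycle.
- (G2) $Y_k(u,v)\le C\rho_+^k\log n$.
- (G3) In the degree-corrected model, $Y_j(u,v)\ge(\log n)^2$ implies $Y_k(u,v)\ge\rho_-^{k-j}$.

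If (G1) fails, then $G$ contains a connected subgraph with $O(k_n)$ vertices, minimum degree at least two, and one more edge than vertices. There are $O(k_n^3)$ such graphs up to isomorphism. By (2.2), the probability is at most $n^{-1+o(1)}$.

For (G2) and (G3), fix $\rho'\in(\rho,\rho_+)$ and a function $h$, bounded above and away from zero, with $Th\le\rho'h$. In the degree-corrected model take $h=\theta$, so that $Th=\rho h$. Otherwise take $h=\sum_{k\ge0}(\rho')^{-k}T^k1$, which converges because $\|T^k1\|_\infty\le L\rho^{k-1}$ for $k\ge1$.

By Hoeffding's inequality, with probability $1-O(n^{-2})$,
$$\max_v\Big|\frac1n\sum_wP(x_v,x_w)h(x_w)-Th(x_v)\Big|=o(1).$$
Condition on such types and explore $G-uv$ from $v$. Let $\Sigma_j$ be the $j$-th sphere, and put $h_j=\sum_{y\in\Sigma_j}h(x_y)$.

As long as at most $\sqrt n$ vertices have been found, $h_{j+1}$ is conditionally a sum of independent bounded nonnegative variables with mean $\sum_{y\in\Sigma_j}Th(x_y)+o(h_j)$. By Bernstein's inequality, it differs from its mean by at most $\epsilon h_j+C_\epsilon\log n$, except with probability $n^{-4}$. Take $\epsilon$ small, iterate, and apply a union bound. This gives (G2), which also maintains the size restriction, and (G3).

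*Step 2: a dichotomy.* Put $m_k=t^{-2k}Z_k(u,v)$. We find deterministic $R\le R'=O(\log\log n)$ such that, on the event of Step 1 with $k_n=R'$,
$$m_R\le\tfrac1{16}(1+m_{R'})\qquad\text{for all }u,v. \tag{7.1}$$
In a graph with at most one cycle, at most two non-backtracking walks of a given length join two given vertices. So (G1) and (G2) give $Z_k\le C\rho_+^k\log n$. If $t^2>\rho_+$, then $m_R\le1/16$ once $R$ is a large multiple of $\log\log n$, and we take $R'=R$.

Now let $t^2<\rho_-$, so that the model is degree-corrected. Let $R$ be the least integer with $t^{2R}\ge16(\log n)^3$. If $Z_R(u,v)\le(\log n)^3$, then (7.1) holds. Otherwise the counted walks have at least $(\log n)^3/2$ distinct endpoints, and there are two cases.

- No counted walk traverses $v\to u$. Then every endpoint is within distance $R$ of $v$ in $G-uv$. So $Y_j(u,v)\ge(\log n)^2$ for some $j\le R$.
- Some counted walk traverses $v\to u$ at a step $i\le R$. Then $Z_{R'}(u,v)\ge Z_{R'-i}(v,u)$. Every endpoint is within distance $R$ of $u$ or $v$ in $G-uv$. So $Y_j(u,v)$ or $Y_j(v,u)$ is at least $(\log n)^2$ for some $j\le R$.

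In both cases (G3) gives $Z_{R'}(u,v)\ge\rho_-^{R'-2R}$, provided $R'\ge2R$. If $R'$ is a large constant multiple of $R$, then
$$m_{R'}\ge(\rho_-/t^2)^{R'}\rho_-^{-2R}\ge16\,C\rho_+^R\log n\ge16\,m_R.$$

*Step 3: the gap.* Root the universal cover of a component at a vertex $o$. Define $(Xy)_v=t^{-1}y_{\operatorname{parent}(v)}$ and $(Xy)_o=0$. Orienting the edges towards $o$ in (2.1) gives
$$\langle y,Hy\rangle\ge a\|(I-X)y\|^2.$$
Moreover, $\|X^ky\|^2=\sum_vm_k(v)y_v^2$. Here $m_k(v)$ is evaluated at the projection to $G$ of the pair $(\operatorname{parent}(v),v)$, or of $(o,o)$ when $v=o$. So (7.1) gives
$$\|X^Ry\|\le\tfrac14\big(\|y\|+\|X^{R'}y\|\big).$$
Let $\|y\|=1$ and $\delta=\max_{k\le R'}\|y-X^ky\|$. Then $1-\delta\le(2+\delta)/4$, so $\delta\ge2/5$.

By (G2), all degrees are at most $C\log n$, so $\|X\|^2\le C\log n$. Telescoping gives
$$\delta\le R'(C\log n)^{R'/2}\|(I-X)y\|.$$
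Hence $\langle y,Hy\rangle\ge\exp(-C(\log\log n)^2)$. ∎

### 7.2 Proof of Theorem 1(b)

Let
$$f_\eta(\lambda)=(1-\chi_\eta(\lambda))\Big(\frac\eta{\lambda+\eta}\Big)^{200}=\frac{\eta^{200}}{199!}\int_0^\infty\tau^{199}e^{-\tau\eta}g_{\eta,\tau}(\lambda)\,d\tau,$$
with $f_\eta=0$ on $(-\infty,-\eta/2]$. Then $f_\eta\ge0$ and $[f_\eta]\le C\eta^{-36}$. We first show that
$$\xi(f_\eta)\to0\qquad\text{as }\eta\downarrow0. \tag{7.2}$$

Put $\mathcal D_0(z)=\mathcal D(z)/\prod_{j\le r}(z-z_j)$. By Lemmas 7 and 8 and analytic continuation, the Laplace transform of $\tau\mapsto\xi(g_{\eta,\tau})$ is $\mathcal D_0'/\mathcal D_0$ on $\operatorname{Re}z>\eta/2$. Proposition 4 and (5.5) allow us to apply $\xi$ under the integral defining $f_\eta$. Thus
$$|\xi(f_\eta)|=\frac1{199!}\Big|\,\partial_w^{200}\log\mathcal D_0(\eta w)\big|_{w=1}\Big|.$$
By Lemma 7, for small $\eta$ the functions $w\mapsto\mathcal D_0(\eta w)$ are uniformly bounded on $|w-1|<1/2$. For real $w$ they converge to a single nonzero constant as $\eta\downarrow0$. Vitali's theorem gives locally uniform convergence to that constant, which proves (7.2).

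Now take $\eta=n^{-1/100}$, and let $\mathcal G$ be the event of Lemma 9. On $\mathcal G$,
$$\tilde{\mathsf N}_G(f_\eta)\le n^{1+o(1)}\eta^{200}=o(1).$$
By Proposition 4 and Cauchy–Schwarz,
$$\begin{aligned}\mathbb E[\mathsf N_G(f_\eta)1_{\mathcal G}]&\le o(1)+\mathbb E\xi_G(f_\eta)+\|\xi_G(f_\eta)\|_{L^2}\,\mathbb P(\mathcal G^c)^{1/2}\\&\le o(1)+\xi(f_\eta)+C\eta^{-36}\big(n^{-1}+n^{-1/2+o(1)}\big)=o(1).\end{aligned}$$
For large $n$, $f_\eta\ge2^{-200}$ on $[-n^{-1/40},n^{-1/100}]$. So whp this interval contains no eigenvalue. Together with (a), this proves (b). ∎

### 7.3 Proof of Corollary 2

Choose $t_1<\rho/\mu<t_2$ within $\delta$ of $\rho/\mu$. Take them so close together that $1<|t|<\sqrt\rho$ on $[t_1,t_2]$ and this interval contains no other value $\rho/\mu_i$.

By Theorem 1(b), whp $H(t_1)$ and $H(t_2)$ are invertible and their numbers of negative eigenvalues differ by $k$. So $k$ of the continuous functions $t\mapsto\lambda_j(H(t))$ vanish in $(t_1,t_2)$. At each $t$, the order of vanishing of $\det H(t)$ is at least $\dim\ker H(t)$. The Ihara–Bass formula then gives at least $k$ eigenvalues of $B$ in $(t_1,t_2)$. ∎
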